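# Distributed Linearly Separable Computation: The Optimal Communication Cost up to an Absolute Constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** A master wants $K_c$ linear combinations of $K$ messages from $N$ workers, any $s$ of which may straggle. Wan, Sun, Ji and Caire found the least communication cost under the cyclic data assignment and left open the optimum over all assignments. We determine this optimum at minimum computation cost, for every $N$, $s$ and $K_c$ and every $K\ge\binom N{s+1}$, up to a factor that depends on no parameter. It is $\Theta((N-s)K_c/j)$, where $j$ is the least integer with $K\binom{s+j}{s+1}\ge K_c\binom N{s+1}$. The converse allows nonlinear codes. The scheme is linear and decodes every demand matrix without error.

The result extends to larger computation costs when datasets are equally replicated, and to all assignments when the computation cost is at least twice the minimum and $K$ is large. We also find the replication threshold at which the cost becomes $(1+o(1))K_c$. When a constant fraction of the workers straggle, cost $O(K_c)$ is achievable even for $K$ polynomial in $N$, in a range where the cyclic assignment loses a factor of order $N$.

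**Index Terms.** Distributed computation, linearly separable function, stragglers, order optimality.

## I. Introduction

Replicating data lets a distributed computation finish without its slowest workers. Coding can turn the same replication into savings in communication. Wan, Sun, Ji and Caire [1] isolated a basic problem in which the two effects meet. Each of $K$ datasets yields one message, and each of $N$ workers processes at most $M$ datasets. A master must obtain $K_c$ linear combinations of the messages from any $N_r=N-s$ workers. How much must it download?

Every dataset needs at least $s+1$ copies. At this minimum computation cost, [1] settles the cases $K=N$, $K_c\le\lceil K/\binom N{s+1}\rceil$ and $K_c\ge KN_r/N$. Elsewhere its scheme is optimal under the cyclic assignment, but its general bounds can differ by a factor of $N_r$. It also gives a four-worker example that beats the cyclic assignment, and proposes extending that example to all $K$ divisible by $\binom N{s+1}$.

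Later work restricts the assignment, the code or the demand.

- The papers [2], [3] treat larger computation costs under the cyclic assignment. They come within a factor of 2 of the cyclic optimum, subject to a rank condition checked for $N\le60$.
- The paper [4] optimizes the assignment within a factor of 3, for linear codes that do not split messages and without stragglers.
- The paper [5] gives bounds for linear codes under a prescribed assignment, and [6] gives deterministic cyclic schemes for $K_c\le N_r$.

These restrictions can be very costly. Suppose that half of the workers may straggle, $K=N^3$, $K_c=N^2$, and the computation cost is minimum. Every scheme with the cyclic assignment downloads at least $K/2$ message lengths [1]. We show that $O(K_c)$ suffice, which is the order of the output itself.

### Contributions

Let $r=MN/K$ be the average number of copies of a dataset.

- We prove a converse for arbitrary assignments, codes and answer lengths (Theorem 1).
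- We construct a scheme that meets it within an absolute constant for all $K_c$ and all numbers of stragglers (Theorems 2 and 3). This covers the whole family of systems proposed in [1].
- We show that the trivial bound $K_c$ is asymptotically achievable exactly when $r\gg\log(K/K_c)$ (Theorem 4).
- We remove the assumption $K\ge\binom Nr$ when $r$ is proportional to $N$ (Theorem 5), and determine the gain from unequal replication when $r\ge2s$ (Theorem 6).

**Table I.** Summary of the results. The theorems give the full hypotheses, and $j_0$ and $\Psi$ are defined in (1).

| Regime | Optimal cost |
|---|---|
| $r=s+1$, $K\ge\binom Nr$, every $K_c$ | $\Theta(N_rK_c/j_0)$ |
| any $r$, equal replication, $K\ge\binom Nr$, every $K_c$ | $\Theta(N_rK_c/j_0)$ |
| $r\ge2s$, $K\ge(N/r)^{2r}$, every $K_c$ | $\Theta(N_rK_c\Psi)$ |
| $r\gg\log(K/K_c)$, $K\ge\binom Nr$ | $(1+o(1))K_c$ |
| $r$ proportional to $N$, $K$ polynomial in $N$, $K_c\ge NK^{\eta}$ | $\Theta(K_c)$ |

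### Paper Organization

Section II gives the model and related work, and Section III states the results. Section IV builds the scheme. Section V treats small $K$ and unequal replication, and Section VI lists what remains open. The longer proofs are in the appendices.

### Notation Convention

We write $[n]=\{1,\dots,n\}$ and set $\binom ab=0$ for $a<b$. The indicator vector of a set $G$ is $\mathbf 1_G$, and $\mathbb 1[\cdot]$ is the indicator of a statement. For subspaces $J_n$ we write $J_S=\sum_{n\in S}J_n$. Implied constants are absolute unless stated otherwise.

We fix nonzero $\alpha_1,\dots,\alpha_N\in\mathbb F_q$ with distinct squares. In a space $\mathbb F_q^\tau$ we let $\mathbf v_n=(1,\alpha_n,\dots,\alpha_n^{\tau-1})$. Any $\tau$ of these vectors form a basis.

## II. System Model

### A. Problem formulation

We use the model of [1], [2]. Assume that $N$ divides $K$, that $K_c\le K$, and that
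$$s=N-N_r,\qquad r=s+m,\qquad M=Kr/N,\qquad m\in[N_r].$$
Minimum computation cost means $m=1$. The messages $W_1,\dots,W_K$ are independent and uniform on $\mathbb F_q^L$, where $L$ may be as large as needed. The demand matrix $\mathbf F$ is uniform on $\mathbb F_q^{K_c\times K}$, is known to all, and has columns $\mathbf f_k$. The master wants $\sum_k\mathbf f_k\otimes W_k$.

*Data assignment phase.* Dataset $k$ goes to a set $\mathcal N_k\subseteq[N]$ of workers, which may depend on $\mathbf F$. No worker receives more than $M$ datasets.

*Computing phase.* Worker $n$ sends $T_n$ symbols, which are an arbitrary function of $\mathbf F$ and $\{W_k:n\in\mathcal N_k\}$.

*Decoding phase.* The master must decode from each set $A$ of $N_r$ workers, with error probability tending to zero as $q\to\infty$.

The communication cost is $\max_A\sum_{n\in A}T_n/L$, and its infimum is $R^\star$. Clearly $R^\star\ge K_c$. Call an assignment *uniform* if $|\mathcal N_k|=r$ for all $k$, and let $R^\star_{\rm unif}$ be the infimum over uniform assignments. Decoding forces $|\mathcal N_k|\ge s+1$ [1, Lemma 1], so $R^\star=R^\star_{\rm unif}$ when $m=1$.

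The *multiplicity* of an assignment is the largest number of datasets that share one set $\mathcal N_k$.

**Lemma 1.** For all positive integers $K$ and $r\le N$, there is an assignment with $r$ copies of each dataset and multiplicity at most $\lceil K/\binom Nr\rceil$ in which the loads of any two workers differ by at most one.

*Proof.* Use every $r$-set $\lfloor K/\binom Nr\rfloor$ times. For the remaining datasets choose distinct $r$-sets so as to minimize the sum of the squared loads. Suppose the load of $n$ exceeds that of $n'$ by two or more. Then more of these sets contain $n$ without $n'$ than $n'$ without $n$. In one of them we can therefore replace $n$ by $n'$ without creating a repetition, which lowers the sum. ∎

### B. Connection to existing problems

**Gradient coding.** The case $K_c=1$ is gradient coding [7]. We use its Reed–Solomon encoding [9]. The scheme in Section IV-B is that of [8], [10].

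**Coded caching.** The *separating systems* of Section IV are transposes of caching schemes in which each user reads several caches. The simplest one is the scheme of Maddah-Ali and Niesen [11], which has also been applied to linear function retrieval [12] and to MapReduce [13]. Its multi-access version [14] is optimal under uncoded placement [15], and MDS-coded placement is studied in [16]. Uncoded placement would cost us a factor of order $r$, which the recursion in Lemma 3 avoids.

**Secret sharing.** Lemma 4 uses ramp secret sharing [17], [18] with operators as evaluation points. The idea of amortizing over the translates of a table comes from [19], [20].

**Induced matchings.** Lemma 4 also uses lattice points in a Euclidean ball, in the spirit of Behrend [21] and of Alon, Moitra and Sudakov [22]. The latter construction was applied to caching in [23].

**Locally decodable codes.** Our converse applies the cut-set argument of [1] to a random set of workers, as Katz and Trevisan [24] did for codeword positions.

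## III. Main Results

For $0\le v\le N-r$, define
$$j_v=\min\left\{j\in[N_r]:K\binom{s+j}{r+v}\ge K_c\binom N{r+v}\right\},\qquad \Psi=\min_{0\le v\le\min\{m-1,N-r\}}\left(\frac v{m^2}+\frac1{j_v}\right).\tag{1}$$
Note that $j_v\ge m+v$. Under a uniform assignment, $s+j_0$ is the least size at which a random set of workers contains, on average, all copies of $K_c$ datasets. If $s$ of those workers straggle, the other $j_0$ must deliver $K_c$ messages. Appendix A turns this observation into the following bound.

**Theorem 1 (Converse).** For all system parameters,
$$R^\star_{\rm unif}\ge\frac{N_rK_c}{32\,j_0},\qquad R^\star\ge\frac{N_rK_c\Psi}{48}.\tag{2}$$

The main work is to achieve it.

**Theorem 2 (Proposed scheme).** Fix any uniform assignment of multiplicity at most $\mu$, and a positive integer $j$ with
$$\mu\binom{s+j-1}{r}\le2K_c.\tag{3}$$
For every large enough $q$, there is a linear scheme in which each worker sends at most $2^{29}K_cL/j$ symbols. It decodes without error for every $\mathbf F$ and every set of $s$ stragglers.

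If $K\ge\binom Nr$, Lemma 1 gives $\mu\le2K/\binom Nr$, and (3) holds for $j=j_0$. This yields our main theorem.

**Theorem 3 (Order optimality).** If $K\ge\binom Nr$, then
$$\frac1{32}\cdot\frac{N_rK_c}{j_0}\le R^\star_{\rm unif}\le2^{29}\cdot\frac{N_rK_c}{j_0}.\tag{4}$$
At minimum computation cost, (4) holds for the unrestricted optimum $R^\star$.

**Corollary 1.** If $m=1$, $K\ge\binom Nr$ and $K/K_c\le(N/2r)^r$, then
$$R^\star=\Theta\big(K_c^{\,s/(s+1)}K^{1/(s+1)}\big).$$

*Proof.* We have $(j/N_r)^r\le\binom{s+j}r/\binom Nr\le((s+j)/N)^r$. The hypothesis then gives $j_0=\Theta(N(K_c/K)^{1/r})$ and $N_r\ge N/2$. ∎

With enough replication the constant factor disappears. The next result is proved in Appendix C.

**Theorem 4 (Asymptotic optimality).** Fix $\sigma>0$. Along any sequence of problems with $K\ge\binom Nr$, $M/K\le1-\sigma$ and $K/K_c\to\infty$,
$$\frac{R^\star}{K_c}\to1\quad\text{if and only if}\quad\frac r{\log(K/K_c)}\to\infty.$$

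## IV. Achievable Distributed Computing Scheme

We first reduce the design of a scheme to a linear-algebraic structure that does not involve $\mathbf F$. We then prove Theorem 2 by building this structure in three ranges of $j$.

### A. Separating systems

Fix a family of subsets of $[N]$, called *keys*. A *separating system* for this family consists of

- finite-dimensional spaces $P\subseteq\widehat P$ and $Y$ over $\mathbb F_q$, and subspaces $J_1,\dots,J_N\subseteq\widehat P$;
- for each key $B$, a subspace $P_B\subseteq P$ and linear maps $E_B:P_B\to Y$ and $D_B:Y\to P$,

such that, for all keys $B,B'$ and all $w\in P_B$,
$$D_{B'}E_Bw-\mathbb 1[B'=B]\,w\in J_B.\tag{5}$$
Its parameters are
$$\gamma=\max_n\frac{\dim J_n}{\dim P},\quad y=\frac{\dim Y}{\dim P},\quad\delta=1-\min_B\frac{\dim P_B}{\dim P},\quad\ell(S)=\frac{\dim(J_S\cap P)}{\dim P}.$$
Always $\ell(S)\le|S|\gamma$. In our constructions $\dim P$ does not depend on $q$.

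Messages with different keys will be added together in $Y$. Condition (5) says that the interference caused by a message lies in a space that the workers of its key can cancel.

**Example 1 (one straggler).** Let the keys be singletons. Let $P=\widehat P=P_B$ have a basis indexed by the $d$-subsets of $[N]$, and let $Y$ have a basis indexed by the $(d+1)$-subsets. Let $J_n$ be spanned by the subsets containing $n$. The map $E_n$ inserts $n$ and $D_n$ deletes $n$, each returning zero when this is impossible. Then (5) holds, with $\gamma=d/N$ and $y=(N-d)/(d+1)$.

Take $N=21$, $K=210$ and $K_c=10$, and give one dataset to each pair of workers. With $d=4$, the next lemma gives a cost below $132$. The cyclic optimum is $200$. □

**Lemma 2.** Suppose each dataset $k$ has $|\mathcal N_k|\ge s+1$, a key $B_k\subseteq\mathcal N_k$, an *anchor* $a_k\in\mathcal N_k$ and a *layer* $\pi_k\in[\mu]$. Suppose that $a_{k'}\notin\mathcal N_k$ whenever $k\ne k'$ have the same key and layer. If
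$$\nu=1-\delta-\max_{|S|=s}\ell(S)>0,$$
then for large $q$ there is a zero-error linear scheme, for every $\mathbf F$, with
$$T_n/L\le(\gamma K_c+\mu y)/\nu\quad\text{for all }n.\tag{6}$$

*Proof.* Choose subspaces $P_0,P_1\subseteq P$ of dimensions $\delta\dim P$ and $\nu\dim P$ with two properties: $P_0+P_B=P$ for every key $B$, and the sum $P_0+P_1+J_S$ is direct whenever $|S|=s$. Each requirement can be met on its own, and is implied by the nonvanishing of a nonzero minor in the coordinates of the basis vectors. By the Schwartz–Zippel lemma they can be met together when $q$ is large.

Identify $\mathbb F_q^L$ with $P_1$. For each $k$, fix a linear map $W_k\mapsto w_k\in P_{B_k}$ with $w_k-W_k\in P_0$.

*Computing phase.* Let $c_k$ be the polynomial of degree $N-|\mathcal N_k|<N_r$ that vanishes at $\alpha_n$ for $n\notin\mathcal N_k$ and equals $1$ at $\alpha_{a_k}$. For each layer $\pi$, worker $n$ can compute and send
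$$U_{n,\pi}=\sum_{k:\pi_k=\pi}c_k(\alpha_n)E_{B_k}w_k\in Y.$$
Define the interference of dataset $k$ as
$$e_k=\sum_{k':\pi_{k'}=\pi_k}c_k(\alpha_{a_{k'}})\,\mathbf f_{k'}\otimes D_{B_{k'}}E_{B_k}w_k-\mathbf f_k\otimes w_k .$$
The terms with $k'\ne k$ and $B_{k'}=B_k$ vanish, because $a_{k'}\notin\mathcal N_k$. Hence (5) gives $e_k\in\mathbb F_q^{K_c}\otimes J_{B_k}$. Fix a decomposition $e_k=\sum_{n\in B_k}e_{k,n}$ in which $e_{k,n}\in\mathbb F_q^{K_c}\otimes J_n$ depends linearly on $W_k$. Worker $n$ also sends
$$V_n=\sum_{k:n\in B_k}e_{k,n}.$$
The total length of its answer satisfies (6).

*Decoding phase.* Let $S$ be the set of stragglers. Polynomial interpolation recovers $U_{n,\pi}$ for all $n\in[N]$. The master then computes
$$\sum_{k'}\mathbf f_{k'}\otimes D_{B_{k'}}U_{a_{k'},\pi_{k'}}-\sum_{n\notin S}V_n=\sum_k\mathbf f_k\otimes w_k+\sum_{n\in S}V_n.$$
Projecting the second tensor factor onto $P_1$ along $P_0\oplus J_S$ leaves $\sum_k\mathbf f_k\otimes W_k$. ∎

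For a uniform assignment of multiplicity at most $\mu$, the *standard choice* is as follows. Give distinct layers to datasets with the same $\mathcal N_k$, pick any $a_k\in\mathcal N_k$, and set $B_k=\mathcal N_k\setminus\{a_k\}$. The keys have size $r-1$, and the hypothesis on anchors holds.

### B. $j\le2^{22}m$

Use the same layers with keys $B_k=\mathcal N_k$. Take $P=\widehat P=P_B=\mathbb F_q^r$, $J_n=\operatorname{span}(\mathbf v_n)$ and $Y=0$. Then $J_B=P$, $\gamma=1/r$ and $\nu=m/r$, so
$$T_n/L\le K_c/m.\tag{7}$$
This is gradient coding, and it proves Theorem 2 in this range.

### C. $j\ge512r$

Consider multiplication by $x_n$ and the formal derivative $\partial_n$ as operators on polynomials. Write $x_G=\prod_{n\in G}x_n$ and $\partial_G=\prod_{n\in G}\partial_n$. In every characteristic, the commutator $[\partial_{B'},x_n]$ equals $\partial_{B'\setminus\{n\}}$ if $n\in B'$, and zero otherwise. Taking commutators with all $x_n$, $n\in B$, gives
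$$\sum_{G\subseteq B}(-1)^{|G|}\,x_G\,\partial_{B'}\,x_{B\setminus G}=\mathbb 1[B'=B]\,I\qquad\text{when }|B|=|B'|.\tag{8}$$
A term with large $G$ can be cancelled jointly by the workers in $G$, each contributing a small MDS share. A term with small $G$ is an instance of the same problem with smaller keys.

**Lemma 3.** Let $\tau\ge1$ be a power of two and let $p\in(0,1)$ be rational. There are a space $P$ and subspaces $J_n\subseteq P$, with $\gamma\le2p/\tau$, that have the following property. For every $0\le u\le N$ they extend to a separating system for the $u$-subsets of $[N]$, with $\widehat P=P_B=P$ and $y\le16^\tau p^{-u}$.

*Proof.* We use induction on $\tau$. We need inner systems for the key sizes $v<\tau$, on a common space $P'$ with common subspaces $J'_n$, such that
$$\gamma'\le p/\tau,\qquad y'_v\le4^\tau(4/p)^v.$$
For $\tau=1$, take $P'=Y'_0=\mathbb F_q$, $J'_n=0$ and identity maps. For $\tau>1$, apply the lemma with $(\tau/2,p/4)$.

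Choose integers $d\ge1$ and $n_0\ge N$ with $d/(n_0+d-1)=p$. Let $\mathcal A_e$ be the space of forms of degree $e$ in $x_1,\dots,x_{n_0}$. The ratio $\dim\mathcal A_{e-1}/\dim\mathcal A_e=e/(n_0+e-1)$ increases with $e$, so $\dim\mathcal A_{d+i}\le p^{-i}\dim\mathcal A_d$. Set
$$P=\mathcal A_d\otimes\mathbb F_q^\tau\otimes P',\qquad J_n=x_n\mathcal A_{d-1}\otimes\mathbf v_n\otimes P'+\mathcal A_d\otimes\mathbb F_q^\tau\otimes J'_n.$$
Then $\gamma\le2p/\tau$. For keys of size $u$, let
$$Y=\bigoplus_{0\le v\le\min\{u,\tau-1\}}\mathcal A_{d+u-v}\otimes\mathbb F_q^\tau\otimes Y'_v.$$
The components of $E_B$ and $D_{B'}$ on the summand $v$ are, respectively,
$$\sum_{G\subseteq B,\,|G|=v}x_{B\setminus G}\otimes I\otimes E'_G\qquad\text{and}\qquad(-1)^v\sum_{G'\subseteq[N],\,|G'|=v}x_{G'}\partial_{B'}\otimes I\otimes D'_{G'}.$$
By (5) for the inner systems, modulo maps with image in $J_B$,
$$D_{B'}E_B\equiv\sum_{G\subseteq B,\,|G|<\tau}(-1)^{|G|}x_G\partial_{B'}x_{B\setminus G}\otimes I\otimes I.$$
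If $|G|\ge\tau$, the vectors $\mathbf v_n$ with $n\in G$ span $\mathbb F_q^\tau$. The corresponding term therefore has image in $J_G\subseteq J_B$. We may add all such terms, and (8) gives (5). Finally,
$$y\le\sum_{v<\tau}p^{-(u-v)}\,4^\tau(4/p)^v\le16^\tau p^{-u}.\qquad∎$$

We apply the lemma with the standard choice. Suppose that $\mu\le K_cx^r$ for a rational $x\le1/128$. Take $r/2<\tau\le r$ and $p=32\tau x/r$. Then $\gamma\le64x/r$ and $\nu\ge1-s\gamma\ge1/2$. Since $16^z/z\le16$ for $z\in[1/2,1]$,
$$\mu y\le pK_c\left(\frac{16^{\tau/r}\,r}{32\tau}\right)^r\le2^{-r}pK_c\le\frac{16xK_c}r.$$
Lemma 2 now shows that
$$\mu\le K_cx^r,\ \ x\le1/128\quad\Longrightarrow\quad T_n/L\le160\,xK_c/r.\tag{9}$$
When $j\ge512r$ we have $\binom{s+j-1}r\ge(j/2r)^r$, so (3) permits $x=4r/j$. Thus $T_n/L\le640K_c/j$.

### D. $2^{22}m<j<512r$

In this range the budget $\gamma=O(1/j)$ may give $s\gamma\gg1$, so the estimate $\ell(S)\le s\gamma$ is useless. Moreover, for $j\ll r$, condition (3) allows only $y=e^{o(r)}$. The following lemma, proved in Appendix B, overcomes both difficulties.

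**Lemma 4.** Let $h\ge1$ and $4h\le t\le N$. There is a separating system for the $t$-subsets of $[N]$ with
$$\gamma\le\frac2h,\qquad y\le\Big(\frac th\Big)^{300h},\qquad\delta\le\frac h{1000t},\qquad\ell(S)\le\frac78\ \text{ whenever }|S|\le t+\frac h4.$$

Put $i=\min\{j-m-1,r\}$, so that $i\ge j/512>2^{13}$. Apply Lemma 4 with the standard choice, $t=r-1$ and $h=\lfloor i/2^{13}\rfloor\ge i/2^{14}$. With $z=r/i\ge1$ we have $2^{14}z\le(1+z)^{15}$, and so
$$hy\le\Big(\frac rh\Big)^{301h}\le(2^{14}z)^{301i/2^{13}}\le(1+z)^i\le\binom{r+i}i\le\binom{s+j-1}r\le\frac{2K_c}\mu.$$
Since $s\le t$, we have $\nu\ge1/9$. Lemma 2 gives $T_n/L\le36K_c/h\le2^{29}K_c/j$. This completes the proof of Theorem 2. ∎

## V. Extensions

### A. General values of $K$

When $r$ is proportional to $N$, Theorem 3 requires exponentially many datasets. This requirement can be removed.

**Theorem 5.** Fix $\sigma,\eta\in(0,1)$. If $\sigma\le M/K\le1-\sigma$ and
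$$K_c\ge\max\Big\{NK^\eta,\ e^{\eta N}K\big/\tbinom Nr\Big\},$$
then $K_c\le R^\star\le C(\sigma,\eta)K_c$.

For $m=1$, the two conditions on $K_c$ are necessary in order of magnitude, apart from the factors $K^\eta$ and $e^{\eta N}$. Indeed, $R^\star\ge N_r\min\{K_c,\lceil K/\binom Nr\rceil\}$ by [1, Theorem 1].

*Proof.* Constants here depend on $\sigma$ and $\eta$. By (7) we may assume that $N$, and hence $K$, is large. Put
$$\varrho=r/N,\qquad n=\lceil(1+\log_2K)/\sigma\rceil,\qquad t=\lfloor\varrho n\rfloor,\qquad g=\lfloor N/n\rfloor.$$
Then $\binom nt\ge2^{\min\{t,n-t\}}\ge K$. Choose a constant $\kappa\in(0,1/4]$ so small that $h=\lfloor\kappa t\rfloor$ satisfies $(t/h)^{300h}\le K^\eta$.

If $g<64/\kappa$, then $K=e^{\Omega(N)}$. The hypotheses give $2K_c/\mu=e^{\Omega(N)}$ for $\mu=\lceil K/\binom Nr\rceil$. So (3) holds for some $j=\Omega(N)$, and Theorem 2 suffices. Assume from now on that $g\ge64/\kappa$.

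*Data assignment phase.* Label $ng$ of the workers by $[n]\times[g]$, forming $g$ groups of size $n$. By Lemma 1, the first $n\lfloor K/n\rfloor$ datasets can be given distinct $t$-sets $B_k\subseteq[n]$ that cover all points equally often.

Form a real $K\times N$ matrix as follows. For such a dataset $k$ and a labelled worker $(a,b)$, the entry is $1$ if $a\in B_k$, and $(\varrho n-t)/(n-t)$ otherwise. All other entries are $\varrho$. The entries lie in $[0,1]$, the row sums are $r$, and the column sums are $M$. By integrality of network flows, the matrix can be rounded to a zero-one matrix with the same sums, leaving integer entries unchanged. This gives a uniform assignment with $B_k\times[g]\subseteq\mathcal N_k$.

*Computing and decoding phases.* Give each group a copy of the system in Lemma 4, and take the direct sum, with keys $B_k\times[g]$. It has $\gamma\le2/(hg)=O(1/N)$ and $y\le K^\eta$. Its value $\ell(S)$ is the average of the values in the groups.

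The average number of stragglers in a group is at most $s/g\le(t+1)(1+1/g)\le t+h/8$. By Markov's inequality, at least a fraction $h/(9t)$ of the groups have at most $t+h/4$ stragglers. Hence
$$\nu\ge\frac h{72t}-\frac h{1000t}=\Omega(1).$$
Lemma 2 with one layer gives $T_n/L=O(K_c/N+K^\eta)=O(K_c/N)$. The remaining messages, fewer than $n$, are delivered one at a time by (7). This adds at most $n=O(K^\eta)$ per worker. ∎

### B. Improvement on uniform assignments

For $m>1$ it can pay to give a few datasets fewer copies, so that all the others receive more.

**Theorem 6.** If $m\ge s$ and $K\ge(N/r)^{2r}$, then $R^\star=\Theta(N_rK_c\Psi)$.

*Proof.* Theorem 1 gives the lower bound. Let $v$ attain $\Psi$, and put $j=j_v$. Since $r\le2m$, the scheme (7) suffices if $j<2048r$ or $v>m/16$. Otherwise $N\ge2048r$ and $N_r\ge N/2$, and the minimality of $j$ gives
$$K\le K_c(2N/j)^{r+v}.$$

Suppose first that $4vN<rm$. Then $(2N/j)^{v/r}\le(N/r)^{r/N}\le2$. Lemma 1 gives $\mu\le2K(r/N)^r\le K_c(8r/j)^r$, and (9) gives $T_n/L=O(K_c/j)$.

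In the remaining case $v\ge1$, $m\ge16$, and $N_1=\lceil4vN/m\rceil$ lies in $[r,N/2]$. Let $N_1$ of the workers hold datasets with $r_1=r-\lfloor m/2\rfloor$ copies, and let the others hold datasets with $r+v$ copies. By Lemma 1, the number of datasets that fit is at least
$$\frac{MN_1}{r_1}+\frac{M(N-N_1)}{r+v}-2\ge M\Big(\frac Nr+\frac{N_1m}{3r^2}-\frac{Nv}{r^2}\Big)-2\ge K+\frac{Kv}{3r}-2\ge K.$$
By (7), the first part costs at most $2N_1K_c/m=O(N_rK_cv/m^2)$. The second part has multiplicity at most $2K(4r/N)^{r+v}\le K_c(16r/j)^{r+v}$. By (9) with $r+v$ in place of $r$, it costs $O(N_rK_c/j)$. ∎

For example, let $s=0$, $r\ge2$, $N\ge r^{r+2}$ and $K/K_c=(N/r)^r$. Then $j_0\le2r$ and $j_1\ge r^2$, so every uniform assignment loses a factor $\Omega(r)$.

## VI. Conclusions

At minimum computation cost and with $K\ge\binom N{s+1}$, the optimal communication cost is now known up to an absolute constant, for every number of stragglers and every demand size. We made no attempt to optimize the constant, and the message length required by Lemma 4 is doubly exponential in $N$.

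Besides reducing these two quantities, two questions about the order of $R^\star$ remain. One is the case $K<\binom Nr$ outside the range of Theorem 5. The other is the gain from unequal replication when $1\ll m\ll s$.

## Appendix A: Proof of Theorem 1

Take a scheme with vanishing error. For large $q$ we can fix a matrix $\mathbf F$ whose $K_c\times K_c$ submatrices are all invertible, and for which every responding set has conditional error at most $\varepsilon=o(1)$. This fixes the assignment. The numbers $m_k=|\mathcal N_k|-s$ are positive and have average at most $m$.

Give worker $n$ the weight
$$w_n=\frac{T_n}{(1-\varepsilon-\log_q2)K_cL},$$
and let $w(X)$ be the total weight of a set $X$. Let $\bar R$ be the sum of the $N_r$ largest weights. The communication cost is $(1-o(1))K_c\bar R$.

Call $X\subseteq[N]$ *cheap* if $w(X\setminus S)<1$ for some $s$-set $S$. We claim that
$$X\text{ cheap}\quad\Longrightarrow\quad|\{k:\mathcal N_k\subseteq X\}|<K_c.\tag{10}$$
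Otherwise, choose $K_c$ such datasets, reveal all other messages, and let $S$ straggle. The answers from outside $X$ are then known, and the task output determines the $K_c$ chosen messages. Fano's inequality gives $w(X\setminus S)\ge1$, a contradiction. In particular, $\bar R\ge1$.

Put $v=\lfloor16m^2\bar R/N_r\rfloor$. If $v\ge m$, then $\Psi\le1/j_0\le1/m\le16\bar R/N_r$, and both bounds follow. So assume that $v<m$. Then $16m\bar R<N_r$, and hence $r+v\le N$.

*Many datasets are light.* Call dataset $k$ *light* if $m_k\le m+v$ and the $m_k$ smallest weights in $\mathcal N_k$ sum to less than $1/2$. By Markov's inequality, at least a fraction $(v+1)/(m+v+1)\ge(v+1)/(2m)$ of the datasets have $m_k\le m+v$. If such a dataset is not light, then
$$w(\mathcal N_k)\ge\frac{s+m_k}{2m_k}\ge\frac r{4m}.$$
The load constraint bounds the average of $w(\mathcal N_k)$ by $(r/N)\,w([N])\le r\bar R/N_r$. These exceptions therefore form a fraction at most $4m\bar R/N_r<(v+1)/(4m)$ of all datasets. Thus at least $K/(4m)$ datasets are light.

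*A random set is often cheap.* Let $j=\lfloor N_r/(32\bar R)\rfloor$. We show that $j_v>j$, which is immediate if $j<m+v$. Otherwise, let $X$ be a uniformly random set of $s+8j$ workers. For a light dataset $k$,
$$\Pr\{\mathcal N_k\subseteq X\}\ge\binom{s+8j}{r+v}\Big/\binom N{r+v}.$$
Given this event, each worker outside $\mathcal N_k$ lies in $X$ with probability
$$\frac{8j-m_k}{N_r-m_k}\le\frac{8j}{N_r}\le\frac1{4\bar R}.$$
There are fewer than $N_r$ such workers, so their total weight is at most $\bar R$. With conditional probability at least $1/2$, we therefore have $w(X\setminus\mathcal N_k)<1/2$, and $X$ is cheap.

Sum over the light datasets and use (10):
$$K_c\binom N{r+v}>\frac K{8m}\binom{s+8j}{r+v}\ge K\binom{s+j}{r+v}.$$
For the last step, the ratio of the two binomial coefficients is $\prod_{i=0}^{r+v-1}\frac{s+8j-i}{s+j-i}\ge8^m\ge8m$, since each factor with $i\ge s$ is at least $8$.

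Hence $1/j_v\le32\bar R/N_r$. Together with $v/m^2\le16\bar R/N_r$, this proves the second bound in (2). For a uniform assignment every light dataset has exactly $r$ copies. The random-set argument then applies with $0$ in place of $v$, and proves the first bound. ∎

## Appendix B: Proof of Lemma 4

We build one structure that separates keys that are far apart and another that separates keys that are close. Their tensor product is the required system.

### A. A family of lattice points

Let $\mathbf u_0=(1,\dots,1)$ and $\mathbf u_1=(1,\dots,1,-1)$ have length $8h$. Put $d=(8h)^N$. For $\theta\in\mathbb F_2^N$, define $\psi(\theta)=\mathbf u_{\theta_1}\otimes\dots\otimes\mathbf u_{\theta_N}\in\{\pm1\}^d$. In terms of Hamming distance,
$$\langle\psi(\theta),\psi(\theta')\rangle=d\Big(1-\frac1{4h}\Big)^{\operatorname{dist}(\theta,\theta')}\quad\begin{cases}\ge d/2&\text{if }\operatorname{dist}(\theta,\theta')\le2h,\\<d/4&\text{if }\operatorname{dist}(\theta,\theta')\ge6h.\end{cases}\tag{11}$$
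For a $t$-set $B$, let
$$\Gamma_B(\theta)=\{\theta+\mathbf 1_B+\mathbf 1_G:G\subseteq B,\ |G|\le2h\}.$$
Its size $b$ is at most $(et/2h)^{2h}$. Define $\beta>0$ by $e^{\beta^2/2}=4000\,bt/h$.

For a large integer $z$, let $\Omega$ and $\Omega^+$ be the sets of points of $\mathbb Z^d$ in the balls about the origin with squared radii
$$\Lambda^2=\Big(\frac{zd}{4\beta}\Big)^2\qquad\text{and}\qquad\Lambda^2+\frac32z^2d=\Lambda^2\Big(1+\frac{24\beta^2}d\Big).$$
Call $(\theta,\omega)\in\mathbb F_2^N\times\Omega$ *good for $B$* if $|\langle\omega,\psi(\varphi)\rangle|\le zd/4$ for every $\varphi\in\Gamma_B(\theta)$. For a good pair, expanding the squared norm shows that $\omega+z\psi(\theta+\mathbf 1_B)\in\Omega^+$.

The spherical cap bound [25, Lemma 2.2] states that a uniform point of the unit sphere in $\mathbb R^d$ has a given unit-direction component above $\epsilon$ with probability at most $e^{-d\epsilon^2/2}$. The same bound follows for the unit ball. We apply it with $\epsilon=\beta/\sqrt d$ and take a union bound. As $z\to\infty$, lattice counts are asymptotic to volumes. So we can fix $z$ such that, for every $B$,
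$$\text{the fraction of pairs that are not good is at most }\frac h{1000t},\qquad\frac{|\Omega^+|}{|\Omega|}\le e^{12\beta^2}.\tag{12}$$

### B. Keys that are far apart

Let $Q$ be the $\mathbb F_q$-space with basis $[\theta,\omega]$, where $\theta\in\mathbb F_2^N$ and $\omega\in\Omega$. Define $Q^+$ in the same way from $\Omega^+$. Let $Q_0\subseteq Q$ be spanned by the basis vectors with $\langle\omega,\psi(\theta)\rangle>0$. By symmetry, $\dim Q_0\le\frac12\dim Q$.

Define commuting invertible operators on $Q$ by
$$g_n[\theta,\omega]=\alpha_n[\theta+\mathbf 1_{\{n\}},\omega].$$
Their differences are invertible, since $(g_n-g_{n'})(g_n+g_{n'})=(\alpha_n^2-\alpha_{n'}^2)I$. Set
$$\widehat P'=(Q/Q_0)^h\oplus Q^{t-h}\oplus Q^h,$$
and let $P'$ be the last summand. Let $J'_n$ be the image in $\widehat P'$ of $\{(w,g_nw,\dots,g_n^{t+h-1}w):w\in Q\}$. Then $\gamma'\le1/h$.

An element of $J'_S$ is the image of a sequence $(\sigma_0,\dots,\sigma_{t+h-1})$, where $\sigma_a=\sum_{n\in S}g_n^aw_n$. A Vandermonde matrix in the $g_n$ is invertible. Thus any $|S|$ consecutive values $\sigma_a$ can be prescribed freely, and they determine the $w_n$.

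*Intersection with $P'$.* The element lies in $P'$ exactly when
$$\sigma_0,\dots,\sigma_{h-1}\in Q_0,\qquad\sigma_h=\dots=\sigma_{t-1}=0.$$
The map $(w_n)\mapsto(\sigma_0,\dots,\sigma_{t-1})$ has a kernel of dimension $\max\{|S|-t,0\}\dim Q$. For $|S|\le t+h/4$ it follows that
$$\dim(J'_S\cap P')\le h\dim Q_0+\frac h4\dim Q\le\frac34\dim P'.\tag{13}$$

**Claim.** Let $|B|=t$, and suppose that $\langle\omega,\psi(\varphi)\rangle>0$ for all $\varphi\in\Gamma_B(\theta)$. Then every vector of $P'$ whose $h$ components are multiples of $[\theta,\omega]$ lies in $J'_B$.

*Proof.* Choose $(w_n)_{n\in B}$ so that $\sigma_h=\dots=\sigma_{t-1}=0$ and $(\sigma_t,\dots,\sigma_{t+h-1})$ is the given vector. It remains to show that $\sigma_i\in Q_0$ for $i<h$.

Let $\epsilon_a$ be the $a$-th elementary symmetric polynomial in the operators $g_n^{-1}$, $n\in B$. For each $n\in B$ we have $\prod_{n'\in B}(I-g_{n'}^{-1}g_n)=0$. Applying this to $g_n^iw_n$ and summing over $n$ gives
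$$\sigma_i=-\sum_{a=1}^t(-1)^a\epsilon_a\sigma_{i+a}.\tag{14}$$
The operator $\epsilon_a$ is a combination of translations by $\mathbf 1_G$, with $G\subseteq B$ and $|G|=a$.

We show by downward induction on $i<h$ that $\sigma_i$ is a combination of vectors $[\theta+\mathbf 1_B+\mathbf 1_G,\omega]$ with $G\subseteq B$ and $|G|\le2h-i$. Only two kinds of terms in (14) can be nonzero.

- If $i+a<h$, induction bounds the size of $G$ by $(2h-i-a)+a$.
- If $i+a\ge t$, the term translates $[\theta,\omega]$ by subsets of $B$ whose complements in $B$ have size $t-a\le i<2h-i$.

This completes the induction. All the vectors obtained lie in $Q_0$ by hypothesis. □

Let $P'_B\subseteq P'$ be spanned, in each component, by the basis vectors that are good for $B$. Let $Y'=(Q^+)^h$. Define, componentwise,
$$E'_B[\theta,\omega]=[\theta,\omega+z\psi(\theta+\mathbf 1_B)],\qquad D'_B[\theta,\omega]=[\theta,\omega-z\psi(\theta+\mathbf 1_B)],$$
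where $D'_B$ returns zero if the new point is outside $\Omega$. Then $D'_BE'_B$ is the identity on $P'_B$.

Now suppose that $|B\setminus B'|\ge4h$. For a good pair, $D'_{B'}E'_B[\theta,\omega]$ is zero or equals $[\theta,\omega']$, where
$$\omega'=\omega+z\psi(\theta+\mathbf 1_B)-z\psi(\theta+\mathbf 1_{B'}).$$
Every $\varphi\in\Gamma_B(\theta)$ is within distance $2h$ of $\theta+\mathbf 1_B$, and at distance at least $6h$ from $\theta+\mathbf 1_{B'}$. By (11),
$$\langle\omega',\psi(\varphi)\rangle>-\frac{zd}4+\frac{zd}2-\frac{zd}4=0.$$
The claim therefore gives
$$D'_{B'}E'_B(P'_B)\subseteq J'_B\qquad\text{whenever }|B\setminus B'|\ge4h.\tag{15}$$

### C. Keys that are close

Apply Lemma 3 with $h/2<\tau\le h$ and $p=\tau/(8t)$. It gives $P''$ and $J''_n$ with $\gamma''\le1/(4t)$. For each $u\le4h$ it also gives a space $Y_u$ and maps $E_G,D_G$ for $|G|=u$. On $Y''=\bigoplus_{u\le4h}Y_u$, define
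$$E''_B=\sum_{G\subseteq B,\ |G|\le4h}E_G,\qquad D''_{B'}=\sum_{G\cap B'=\emptyset,\ |G|\le4h}(-1)^{|G|}D_G,$$
where $D_G$ vanishes on the summands other than $Y_{|G|}$. Modulo maps with image in $J''_B$,
$$D''_{B'}E''_B\equiv\chi I,\qquad\chi=\sum_{G\subseteq B\setminus B',\ |G|\le4h}(-1)^{|G|}.$$
Here $\chi=1$ if $B'=B$, and $\chi=0$ if $1\le|B\setminus B'|\le4h$.

### D. The product

Let $\widehat P$, $P$ and $P_B$ be the tensor products of $\widehat P'$, $P'$ and $P'_B$ with $P''$. Set
$$Y=Y'\otimes Y'',\quad E_B=E'_B\otimes E''_B,\quad D_B=D'_B\otimes D''_B,\quad J_n=J'_n\otimes P''+P'\otimes J''_n.$$
Modulo maps with image in $J_B$, the product $D_{B'}E_B$ equals $\chi D'_{B'}E'_B\otimes I$. This is the identity for $B'=B$ and zero for distinct close keys. For far keys it has image in $J_B$, by (15). So (5) holds.

We have $\gamma\le1/h+1/(4t)\le2/h$, and (12) bounds $\delta$. By the modular law,
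$$J_S\cap P=(J'_S\cap P')\otimes P''+P'\otimes J''_S.$$
For $|S|\le t+h/4$, the bound (13) and $|S|\gamma''\le1/2$ give $1-\ell(S)\ge\frac14\cdot\frac12$. Finally, since $t/h\ge4$,
$$y\le\Big(\frac{4000\,bt}h\Big)^{24}\cdot2\cdot16^h\Big(\frac{16t}h\Big)^{4h}\le\Big(\frac th\Big)^{24(7+4h)+1+14h}\le\Big(\frac th\Big)^{300h}.\qquad∎$$

## Appendix C: Proof of Theorem 4

*Sufficiency.* Suppose that $\log(K/K_c)=o(r)$. Put
$$t=r-1,\qquad u=\lceil\log_2(r^2K/K_c)\rceil,\qquad a=\lfloor\sqrt{ut/11}\rfloor,\qquad\tau=a-u+1.$$
Then $u=o(a)$ and $a=o(t)$. Let $P=\widehat P=P_B$ have one block $\mathbb F_q^\tau$ for each $a$-set $G\subseteq[N]$. Let $J_n$ be spanned by the copies of $\mathbf v_n$ in the blocks $G\ni n$. Thus $\gamma=a/(\tau N)=(1+o(1))/N$.

For a $t$-set $B$, call $(B,G)$ *live* if $|G\setminus B|\ge u$. If it is not live, then $|G\cap B|\ge\tau$, and the whole block $G$ lies in $J_B$.

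Group the live pairs into classes by $(I,U)=(B\cap G,B\cup G)$. Through $G\setminus B$, the members of a class correspond to the subsets of $U\setminus I$ of size $a-|I|$, and $|U\setminus I|\ge t/2$. Say that two members conflict if their subsets share at least $u$ points. The fraction of a class that conflicts with a given member, including that member itself, is at most
$$\binom au\Big(\frac{2a}t\Big)^u\le\Big(\frac{2ea^2}{ut}\Big)^u\le2^{-u}.$$
Color each class greedily with its own colors, giving conflicting members different colors. This uses at most $2^{-u}\binom Nt\binom Na$ colors in total.

Let $Y$ have one block $\mathbb F_q^\tau$ per color. For each live pair $(B,G)$, the map $E_B$ copies block $G$ to the block of that pair's color, and $D_B$ copies it back. Both maps vanish on all other blocks. They are well defined, because a color and $B$ determine $G$.

If distinct pairs $(B,G)$ and $(B',G')$ share a color, then $G'\setminus B=(G'\setminus B')\cap(G\setminus B)$ has fewer than $u$ points. So block $G'$ lies in $J_B$. This proves (5), with $y\le2^{-u}\binom N{r-1}$.

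Use Lemma 1 and the standard choice. Since $N_r\ge N-r+1\ge\sigma N$,
$$\nu\ge1-s\gamma=(1-o(1))\frac{N_r}N,\qquad N\mu y\le\frac{2^{1-u}KrN}{N-r+1}\le\frac{2K_c}{\sigma r}.$$
Lemma 2 gives $R^\star\le(1+o(1))K_c$.

*Necessity.* Use the notation of Appendix A, and suppose that $\bar R\to1$. Set the weights of some $s$ workers to zero, and let $\Sigma\le\bar R$ be the remaining total. Any set whose new weight is below $1$ is cheap, so $\Sigma\ge1$.

The average of $w(\mathcal N_k)$ is at most $(1-\sigma)\Sigma$. By two applications of Markov's inequality, at least $\sigma K/4$ datasets satisfy
$$w(\mathcal N_k)\le(1-\sigma/2)\Sigma\qquad\text{and}\qquad|\mathcal N_k|\le4r/\sigma.$$
Fix $\zeta\in(0,1/2)$, and delete each worker independently with probability $\zeta$. Such a dataset keeps all its workers with probability at least $e^{-8\zeta r/\sigma}$. Given this event, the deleted weight lies in $[0,\Sigma]$ and has mean at least $\zeta\sigma\Sigma/2$. It is therefore at least $\zeta\sigma\Sigma/4$ with probability at least $\zeta\sigma/4$.

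Once $\bar R(1-\zeta\sigma/4)<1$, the surviving set is cheap in that case. By (10),
$$K_c\ge\frac{\zeta\sigma^2}{16}\,Ke^{-8\zeta r/\sigma}.$$
Since $K/K_c\to\infty$, we obtain $\limsup\ln(K/K_c)/r\le8\zeta/\sigma$. Letting $\zeta\to0$ completes the proof. ∎
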